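# Smooth models of fibered partially hyperbolic diffeomorphisms without homological domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeWitt, Doucette and Wang deform a fibered, absolutely partially hyperbolic diffeomorphism to a smooth skew product over an Anosov automorphism. They assume that the automorphism dominates the center derivative, and their deformation passes through homeomorphisms and may change the smooth structure. We remove the domination hypothesis. If the stable and unstable bundles have rank at most three and the manifold has dimension at least five, we keep the smooth structure. If both bundles have rank one, we deform through partially hyperbolic diffeomorphisms. Finally, an example on $\mathbb T^2\times S^3\times S^3$ shows that all these statements fail for pointwise partial hyperbolicity.

## 1. Introduction

Throughout, $M$ is a closed connected smooth manifold, smooth means $C^\infty$, and $\mathbf m(T)=\|T^{-1}\|^{-1}$.

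A $C^1$ diffeomorphism $f$ of $M$ is *pointwise partially hyperbolic* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, a Riemannian metric, and continuous functions $0<\nu<1<\lambda$ such that
$$
\|Df|E^s\|<\nu<\mathbf m(Df|E^c)\le\|Df|E^c\|<\lambda<\mathbf m(Df|E^u). \tag{1}
$$
If $\nu$ and $\lambda$ are constants, $f$ is *absolutely partially hyperbolic with rates $(\nu,\lambda)$*. The absolute notion is the one used in [DDW].

Let $A$ be a hyperbolic affine automorphism of a nilmanifold or infranilmanifold $B$. Among the moduli of the eigenvalues of its linear part, let $\mu_s$ be the largest one below $1$ and $\mu_u$ the smallest one above $1$.

We say that $f$ is *fibered over $A$* if there is a continuous fiber bundle $\pi:M\to B$ with $\pi f=A\pi$ whose fibers $F_x$ are connected $C^1$ submanifolds tangent to $E^c$. Every fibered partially hyperbolic diffeomorphism whose leaf space is a topological nilmanifold has this form, by the results of Bohnet–Bonatti, Gogolev, Hiraide, Sumi and Doucette collected in [DDW, Corollary 4.2]. We call $f$ a *smooth skew product over $A$* if, in addition, $f$ is smooth and $\pi$ is a smooth submersion.

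### Previous results

Doucette [D] constructed leaf conjugate smooth models when the structure group of the bundle is homotopy equivalent to a subgroup of isometries. For general fibers, the best result we know is the following.

> **Theorem** (DeWitt–Doucette–Wang [DDW, Theorem 5.1]). Let $f$ be absolutely partially hyperbolic and fibered over a nilmanifold automorphism $A$. Assume also that
> $$\max\|Df^{\pm1}|E^c\|<\min(\mu_u,\mu_s^{-1}).$$
> Then $f$ is leaf conjugate, and homotopic through fibered homeomorphisms, to a smooth skew product over $A$ for a possibly different smooth structure on $M$.

Those authors note that they obtain no nearness of the model to $f$. They compare smooth structures only on finite covers [DDW, Theorem 6.1]. For deformations through hyperbolic maps, Farrell and Gogolev [FG] proved that the Anosov diffeomorphisms of $\mathbb T^2$ in one homotopy class form a path connected space. This corresponds to fibers that are points.

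### New results

**Theorem A.** *Let $f$ be absolutely partially hyperbolic with rates $(\nu,\lambda)$ and fibered over $A$. For every $\varepsilon>0$ there are a smooth bundle $\hat\pi:\hat M\to B$, a smooth skew product $g$ of $\hat M$ over $A$ with the same rates, and a homeomorphism $H:M\to\hat M$ such that:*

1. *$\hat\pi H=\pi$, and $H$ is a $C^1$ diffeomorphism on each fiber, with continuous fiber derivative. In particular, $H$ is a leaf conjugacy.*
2. *$f$ is isotopic to $H^{-1}gH$ through homeomorphisms that cover $A$, are $C^1$ on fibers, and are $\varepsilon$-close to $f$ together with their fiber derivatives.*

**Theorem B.** *If also $\dim E^s\le3$, $\dim E^u\le3$ and $\dim M\ge5$, then $H$ is isotopic to a diffeomorphism by an arbitrarily small isotopy. Thus $f$ is a $C^0$ limit of leaf conjugate smooth skew products over $A$ on the original smooth manifold $M$.*

**Theorem C.** *Let $f$ be as in Theorem A, with $B=\mathbb T^2$ and any fiber. For every $\varepsilon>0$ there is a continuous path in $\operatorname{Diff}^1(M)$ from $f$ to a leaf conjugate smooth skew product over $A$. Every map on the path is absolutely partially hyperbolic with rates $(\nu,\lambda)$, is fibered over $A$, and is $\varepsilon$-close to $f$ in the $C^0$ topology.*

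**Corollary.** *Every absolutely partially hyperbolic diffeomorphism of a three-dimensional nilmanifold other than $\mathbb T^3$ is joined to an automorphism by a path of absolutely partially hyperbolic diffeomorphisms.*

The next theorem shows that "absolutely" cannot be replaced by "pointwise" in Theorems A–C. This remains so even if one allows iterates, new smooth structures and nonlinear base maps.

**Theorem D.** *There is a smooth pointwise partially hyperbolic diffeomorphism $f$ of $M=\mathbb T^2\times S^3\times S^3$, fibered over an automorphism of $\mathbb T^2$ with fiber $S^3\times S^3$, that has the following property.*

*Let $g:M'\to M'$ be pointwise partially hyperbolic and fibered over some hyperbolic affine automorphism. Suppose that $hf^k\simeq gh$ for some $k\ge1$ and some homotopy equivalence $h:M\to M'$. Then $g$ is not absolutely partially hyperbolic, and its center leaves are not the fibers of a $C^1$ submersion.*

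Some restriction on the ranks is necessary in Theorems B and C. Farrell and Jones [FJ] constructed Anosov diffeomorphisms of high-dimensional exotic tori $X^n$. For the product of such a map with the identity of $S^1$, the manifold $\hat M$ is $\mathbb T^{n+1}$. If $X\times S^1$ were diffeomorphic to $\mathbb T^{n+1}$, then $X$ would be $h$-cobordant to $\mathbb T^n$. It would then be diffeomorphic to $\mathbb T^n$, because $\operatorname{Wh}(\mathbb Z^n)=0$.

## 2. Preliminaries

Write $v=v^s+v^c+v^u$, $v^{cs}=v^c+v^s$, and so on. For a fibered map we use two standard consequences of local triviality, compactness and the inverse function theorem.

**(F1)** Near each point there are smooth coordinates $(w,z)$ in which the fibers are graphs $w=\omega(x,z)$, $x\in B$, with $\omega$ and $\partial_z\omega$ continuous. In particular, the chord between two nearby points of one fiber makes a uniformly small angle with $E^c$. Conversely, a continuous map $M\to B$ with this local form is a fiber bundle, because tubular projection identifies nearby fibers.

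**(F2)** Fix a smooth complement $\mathcal H$ to $E^c$, and put
$$D_p=\exp_p\{v\in\mathcal H_p:|v|<r\}.$$
For small $r$ and every $x$, the discs $D_p$ with $p\in F_x$ are the fibers of a $C^1$ tubular neighborhood of $F_x$. They are uniformly transverse to $E^c$, and $\pi$ is injective on each of them.

We also use that a local diffeomorphism between closed connected manifolds is a diffeomorphism if it is homotopic to one. Finally, we record a form of the cone criterion.

**Lemma 2.1.** *Let $TM=V^s\oplus V^c\oplus V^u$ be a continuous splitting. Give the summands continuous Euclidean norms, and give $TM$ their maximum. Let $g$ be a diffeomorphism, and let $\Delta$ be a block diagonal bundle map over $g$. Suppose that its blocks satisfy the four strict inequalities of (1), for constants $\nu,\lambda$, with margin at least $\kappa$.*

*If $\sup\|Dg-\Delta\|<\kappa$, then $g$ is absolutely partially hyperbolic with rates $(\nu,\lambda)$, its bundles have the ranks of the $V^\sigma$, and*
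$$E^\sigma_g\subset\{|v|=|v^\sigma|\},\qquad \sigma=s,u.$$
*Any invariant bundle of rank $\dim V^c$ contained in $\{|v|=|v^c|\}$ equals $E^c_g$.*

*Proof.* The cones $\{|v^u|\ge|v^{cs}|\}$ and $\{|v^{cu}|\ge|v^s|\}$ are strictly invariant. Their vectors are stretched by factors uniformly greater than $\lambda$ and $\nu$, respectively. If a vector and its image both lie outside the first cone, the factor is uniformly less than $\lambda$. For the second cone it is uniformly less than $\nu$.

The usual cone criterion gives the splitting and these growth rates, and Lyapunov sums give a Riemannian metric satisfying (1). A bundle as in the last assertion has all growth rates strictly between $\nu$ and $\lambda$, so it equals $E^c_g$. ∎

## 3. The linear model always dominates

Using quasi-isometry of strong leaves together with absolute rates goes back to Brin [Br] and Hammerlindl [H1]; see also [BSYY, §6]. Here the fibration supplies the required estimate. Let $d^u$ and $d^u_A$ denote distances inside unstable leaves of $f$ and $A$.

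**Proposition 3.1.** *Let $f$ be pointwise partially hyperbolic and fibered over $A$.*

*(a) The map $\pi$ sends each $W^u(p)$ homeomorphically onto $W^u_A(\pi p)$. The inverses are uniformly continuous, uniformly in $p$, and*
$$d^u(p,q)\le C\bigl(1+d^u_A(\pi p,\pi q)\bigr).$$
*The same holds for stable leaves.*

*(b) If $\mathbf m(Df^n|E^u_p)\ge c\sigma^n$ for some $c,\sigma>0$, all $p$ and all $n\geq0$, then $\sigma\le\mu_u$.*

*(c) If $f$ is absolutely partially hyperbolic with rates $(\nu,\lambda)$, then $\mu_s<\nu$ and $\lambda<\mu_u$.*

*Proof.* (a) Uniform continuity of $\pi$ and the identity $\pi f=A\pi$ show that, for small $\delta$, the closed plaque $W^u_\delta(p)$ maps into a local unstable leaf of $A$. Chords of this plaque are nearly tangent to $E^u$, so (F1) shows that $\pi$ is injective on it. Backward iteration gives injectivity on all of $W^u(p)$.

Invariance of domain gives $\dim E^u\le\dim E^u_A$, and likewise $\dim E^s\le\dim E^s_A$. Both pairs of dimensions sum to $\dim B$, so equality holds. Hence $\pi|W^u(p)$ is an open embedding into $W^u_A(\pi p)$.

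By compactness, $d(\pi p,\pi q)$ has a positive lower bound $2\delta'$ over all pairs with $q\in\partial W^u_\delta(p)$. Since leafwise balls are connected,
$$\pi(W^u_\delta(p))\supset W^u_{A,\delta'}(\pi p)\qquad\text{for every }p.$$
This holds for every small $\delta$, which gives uniform continuity of the inverses.

Now fix $\delta$. Cut a path in $W^u_A(\pi p)$ into pieces of length at most $\delta'$, and lift their endpoints successively. This proves surjectivity and the inequality.

(b) On the Lie algebra of the universal cover of $B$, take a complex eigenvector of the linear part of $A$ with eigenvalue of modulus $\mu_u$. Let $v\ne0$ be its real or imaginary part. A short integral curve of the left-invariant field $v$ projects to an arc in an unstable leaf of $A$. The $n$th image of this arc has length at most $C\mu_u^n$.

Lift the endpoints of the arc to distinct points $p,q$ of one unstable leaf of $f$. By (a),
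$$c\sigma^n d^u(p,q)\le d^u(f^np,f^nq)\le C'(1+\mu_u^n).$$
Thus $\sigma\le\mu_u$.

(c) Apply (b) with $\sigma=\min\mathbf m(Df|E^u)>\lambda$, and then apply the same argument to $f^{-1}$. ∎

## 4. Proof of Theorem A

As in [DDW], we smooth the bundle, smooth the map, and then check partial hyperbolicity. We smooth the bundle by approximating an equation for its graph.

**Step 1: the bundle.** Let $\Gamma=\{(\pi p,p)\}\subset B\times M$. Near $\Gamma$ there is a continuous section $\Phi(x,p)\in\mathcal H_p$, with continuous $p$-derivative, such that
$$\Phi=0\quad\text{and}\quad\|D_p\Phi|\mathcal H-I\|<\tfrac12\qquad\text{on }\Gamma. \tag{2}$$
To construct it locally, trivialize $\mathcal H$ and take $w-\omega(x,z)$ from (F1). Multiply by a constant matrix so that the derivative on $\mathcal H$ is $I$ at one given point, and shrink the neighborhood. A partition of unity preserves (2), since all the local sections vanish on $\Gamma$.

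By (F2), the map $(p,v)\mapsto(\pi p,\exp_pv)$ identifies the open $r$-disc bundle of $\mathcal H$ with a neighborhood $\mathcal U$ of $\Gamma$. Using parallel transport for a connection on $\mathcal H$, regard $\Phi$ as a function $\Phi(p,v)\in\mathcal H_p$. After decreasing $r$,
$$\Phi(p,0)=0,\qquad \|\partial_v\Phi-I\|<\tfrac23\quad\text{for }|v|\le r.$$

Mollification in charts of $B\times M$ gives smooth sections $\Phi_j$ that converge to $\Phi$ uniformly on $\overline{\mathcal U}$, together with their derivatives in the $M$ direction. For large $j$, the map $v\mapsto v-\Phi_j(p,v)$ is a contraction of the closed $r$-disc. Its fixed point $v_j(p)$ is continuous in $p$ and tends uniformly to zero. By the implicit function theorem, $v_j$ has a continuous derivative along fibers. This derivative also tends uniformly to zero, because $\Phi(p,0)=0$.

Fix a large $j$, and set
$$\hat M=\Phi_j^{-1}(0)\cap\mathcal U,\qquad H(p)=(\pi p,\exp_pv_j(p)).$$
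Then $H:M\to\hat M$ is a homeomorphism. Along $\hat M$, the derivative of $\Phi_j$ in the $M$ direction is onto. Hence $\hat M$ is a closed smooth manifold, and its projection $\hat\pi$ to $B$ is a submersion.

Give its fibers the metrics induced from $M$. On fibers, $H$ is a $C^1$ diffeomorphism whose derivative is arbitrarily close to an isometry. Thus the fiber derivative of $g_0=HfH^{-1}$ has norm and conorm in $(\nu,\lambda)$.

**Step 2: the map.** Embed $M$ in $\mathbb R^k$, so that $\hat M\subset B\times\mathbb R^k$. Nearest point projection in each slice $\{x\}\times\mathbb R^k$ defines a smooth retraction $\mathcal R$ from a neighborhood onto $\hat M$.

Write $g_0=(A\hat\pi,G)$. By mollifying in bundle charts, choose a smooth $G':\hat M\to\mathbb R^k$ close to $G$ together with its fiber derivative. Put
$$g_t=\mathcal R\bigl(A\hat\pi,(1-t)G+tG'\bigr).$$
If $G'$ is close enough to $G$, each $g_t$ covers $A$ and is a diffeomorphism on fibers, with fiber norm and conorm in $(\nu,\lambda)$. The isotopy $H^{-1}g_tH$ then satisfies assertion 2, and $g=g_1$ is a smooth diffeomorphism.

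**Step 3: partial hyperbolicity.** By Proposition 3.1(c), there are adapted norms on the stable and unstable bundles of $A$ with
$$\|DA|E^s_A\|<\nu,\qquad\mathbf m(DA|E^u_A)>\lambda.$$
Let $V^c=\ker D\hat\pi$. Lift $E^s_A$ and $E^u_A$, with their norms, to subbundles $V^s,V^u$ of a complement to $V^c$.

The only off-diagonal blocks of $Dg$ map $V^s\oplus V^u$ to $V^c$. Multiplying the norm on $V^c$ by a small constant makes these blocks arbitrarily small and does not affect the diagonal ones. Lemma 2.1 shows that $g$ has rates $(\nu,\lambda)$ and center bundle $V^c$. ∎

These steps use only the center inequalities in (1) and the inequalities $\mu_s<\nu$, $\lambda<\mu_u$. They therefore also give the symmetric rates in [DDW, Theorem 5.1] whenever its hypothesis holds.

## 5. Proof of Theorem B

### Charts adapted to the dynamics

Let $q$ be close to $p$. By Proposition 3.1(a), there is a unique point $q^u\in W^u_{\rm loc}(p)$ over
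$$W^u_{A,\rm loc}(\pi p)\cap W^s_{A,\rm loc}(\pi q).$$
Define $q^s\in W^s_{\rm loc}(p)$ symmetrically, and put
$$\Xi_p(q)=\bigl((\exp_p^{-1}q^s)^s,\ (\exp_p^{-1}q)^c,\ (\exp_p^{-1}q^u)^u\bigr)\in T_pM.$$

**Lemma 5.1.** *The map $\Xi_p(q)$ is continuous in $(p,q)$, and is injective in $q$ on a ball of uniform radius about $p$. Uniformly in $p$,*
$$\Xi_p(\exp_pv)=v+o(|v|).$$

*Proof.* Continuity follows from the uniqueness of $q^s,q^u$ and the continuity of the local leaves. The two outer coordinates determine $\pi q$, by the local product structure of $A$. The middle coordinate then determines $q$, by (F1).

Let $q=\exp_pv$, and let $q'\in W^s_{\rm loc}(q)$ lie over $\pi q^u$. By Proposition 3.1(a), both $q^u$ and $q'$ tend to $p$ uniformly as $v\to0$. In the exponential chart, $v$ is the sum of the chords
$$p\to q^u,\qquad q^u\to q',\qquad q'\to q.$$
They make angles $o(1)$ with $E^u_p$, $E^c_p$ and $E^s_p$, respectively. Uniform transversality shows that each has length $O(|v|)$. Hence $(\exp_p^{-1}q^u)^u=v^u+o(|v|)$. The stable coordinate is treated in the same way. ∎

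### The smoothing obstruction

A *microbundle isomorphism* between vector bundles of equal rank over $M$ is a germ, along the zero section, of a continuous fiberwise injection that fixes zero. Homotopies are taken through such germs. If $\varphi_p(v)=L_pv+o(|v|)$ uniformly, with $L$ a vector bundle isomorphism, then the rescaling $t^{-1}\varphi_p(tv)$ is a homotopy from $\varphi$ to $L$.

We use two known results.

**(S1)** Let $H:M\to M'$ be a homeomorphism of closed smooth manifolds of dimension at least five. Suppose that
$$dH:TM\to H^*TM',\qquad dH_p=\exp_{Hp}^{-1}\circ H\circ\exp_p,$$
is homotopic to a vector bundle isomorphism. Then $H$ is isotopic to a diffeomorphism by an arbitrarily small isotopy. This combines the classification of smoothings with the theorem that concordance implies isotopy [KS, Essay IV, Theorem 10.1; Essay I, Theorem 4.1].

**(S2)** Every microbundle isomorphism between vector bundles of rank $k\le3$ over $M$ is homotopic to a linear one. This follows from Kister's theorem [Ki] and the fact that $O(k)\to\mathrm{TOP}(k)$ is a homotopy equivalence for $k\le3$. The latter is elementary for $k=1$, is due to Kneser [Kn] for $k=2$, and follows from Hatcher's proof of the Smale conjecture [Ha] for $k=3$.

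Let $\hat\Xi$ be the charts of Lemma 5.1 for $g$. By that lemma and rescaling, $dH$ is homotopic to $\hat\Xi_{Hp}\circ H\circ\Xi_p^{-1}$. Since $\hat\pi H=\pi$, and both $f$ and $g$ cover $A$, this map has the form
$$(a,c,b)\longmapsto\bigl(h^s_p(a),\ k_p(a,c,b),\ h^u_p(b)\bigr).$$
Here $h^s$ and $h^u$ are microbundle isomorphisms of the stable and unstable bundles, and $k_p(a,\cdot,b)$ is injective.

Replacing $k_p(a,c,b)$ by $k_p(ta,c,tb)$ preserves injectivity. It therefore gives a homotopy to
$$h^s\oplus k(0,\cdot,0)\oplus h^u.$$
The middle summand is the restriction of $H$ to a fiber, written in $C^1$ charts, so rescaling makes it linear. The outer summands are homotopic to linear maps by (S2). Now (S1) gives the asserted isotopy.

Conjugating $g$ by a diffeomorphism sufficiently close to $H$ gives a smooth skew product on $M$. It is close to $H^{-1}gH$, and hence to $f$. ∎

## 6. A criterion for fibering over the two-torus

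In this section $f$ is pointwise partially hyperbolic and $\dim E^s=\dim E^u=1$. Let $A\in GL_2(\mathbb Z)$ be hyperbolic, with eigenvalues $a_s,a_u$ and $\mu=|a_u|=|a_s|^{-1}>1$. Every hyperbolic affine automorphism of $\mathbb T^2$ has this form after a translation.

We lift maps $M\to\mathbb T^2$ to equivariant maps from the associated $\mathbb Z^2$-cover to $\mathbb R^2$, and write them in eigencoordinates. For example, $\pi=(\pi^s,\pi^u)$.

By a *small transversal* we mean a disc $D_p$, or a convex slice $z=\mathrm{const}$ of a small coordinate box whose slices are transverse to $E^c$. The bundles $E^{cs}$ and $E^{cu}$ cut such a disc in line fields that are close to two distinct constant ones. So each straight segment in it is uniformly transverse, along its whole length, to $E^{cs}$ or to $E^{cu}$. This has two consequences.

**(T1)** A map $(\psi,\phi)$ to $\mathbb R^2$ is injective on small transversals if $\phi$ is strictly monotone on curves transverse to $E^{cs}$ and $\psi$ is strictly monotone on curves transverse to $E^{cu}$.

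**(T2)** Suppose that $P_n=(\psi_n,\phi_n)$ are $C^1$, and that $\ker d\phi_n\to E^{cs}$ and $\ker d\psi_n\to E^{cu}$ uniformly. Then, for large $n$, $P_n$ is a $C^1$ open embedding on every $D_p$ and on every slice of a given box.

**Lemma 6.1.** *The map $f$ is fibered over $A$ if and only if there is a smooth map $P=(\psi,\phi):M\to\mathbb T^2$ such that*

- *$P$ is surjective on fundamental groups and $Pf\simeq AP$;*
- *$d\phi|E^u$ and $d\psi|E^s$ vanish nowhere.*

*In either direction, $P$ and the fibration $\pi$ can be taken homotopic.*

*Proof.* Suppose that $f$ is fibered. Orient $E^u$ so that $\pi^u$ increases along unstable leaves. Call $v$ *positive* if $v^u$ is positive, and call a $C^1$ curve positive if its velocity is positive. Since $\pi^u(q)=\pi^u(q^u)$, Lemma 5.1 shows that $\pi^u$ strictly increases along positive curves.

Let $\mathcal C$ be the cone of positive vectors with $|v^{cs}|\le|v^u|$. Choose a smooth vector field $X$ in its interior, with flow $X_t$. Composing the flows of finitely many smooth fields that span $TM$ gives diffeomorphisms $\Psi_z$, $z\in\mathbb R^k$, such that $\Psi_0=\mathrm{id}$ and $z\mapsto\Psi_z(p)$ is a submersion near $0$. For a smooth probability density $\chi$ supported near $0$, put
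$$\phi^\flat(p)=\int\pi^u(\Psi_zp)\chi(z)\,dz,\qquad\phi=\frac1\tau\int_0^\tau\phi^\flat\circ X_t\,dt.$$
The submersion property makes both functions smooth, and $\phi-\pi^u$ is periodic.

If $\tau$ and the support of $\chi$ are small, all the maps $\Psi_zX_t$ send $\mathcal C$ to positive vectors. Thus $d\phi\ge0$ on $\mathcal C$, and
$$d\phi(X)=\tau^{-1}(\phi^\flat\circ X_\tau-\phi^\flat)>0.$$
A nonzero functional that is nonnegative on $\mathcal C$ is positive on its interior. So $d\phi$ does not vanish on $E^u$. Construct $\psi$ in the same way.

Conversely, suppose that $P$ is given. Lift $f$, so that $Pf-AP$ is periodic. Following Franks [Fr], define
$$P_n=(\psi_n,\phi_n)=\bigl(a_s^n\,\psi\circ f^{-n},\ a_u^{-n}\,\phi\circ f^n\bigr). \tag{3}$$
The differences $P_{n+1}-P_n$ are periodic and of size $O(\mu^{-n})$. Hence $P_n$ converges uniformly to a map $\pi\simeq P$ with $\pi f=A\pi$. Domination gives $\ker d\phi_n\to E^{cs}$ and $\ker d\psi_n\to E^{cu}$ uniformly.

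Orient $E^u$ by $d\phi$. Then $\phi$ grows at least linearly along unstable leaves. Since $\phi f-a_u\phi$ is bounded, $Df$ acts on this orientation by the sign of $a_u$. Thus every $d\phi_n$ is positive on positively oriented vectors of $E^u$. Passing to the limit, $\pi^u$ is nondecreasing along positive curves.

For distinct points $p,q$ of one unstable leaf, $|\phi(f^np)-\phi(f^nq)|\to\infty$. Since $\pi^u-\phi$ is bounded and $\pi^uf=a_u\pi^u$, this forces $\pi^u(p)\ne\pi^u(q)$.

If $\pi^u$ were constant on a positive arc, it would be constant near the midpoint of that arc. Indeed, every nearby point lies on a positive arc with the same endpoints. This contradicts injectivity on unstable leaves. So $\pi^u$ strictly increases along positive curves. The same argument applies to $\pi^s$.

By (T1) and (T2), in a small box the maps $(w,z)\mapsto(P_n(w,z),z)$ are open embeddings converging to the open embedding $(w,z)\mapsto(\pi(w,z),z)$. Their inverses $(x,z)\mapsto(\omega_n(x,z),z)$ therefore converge locally uniformly. The derivatives $\partial_z\omega_n$ converge locally uniformly to the slope of $E^c$. Thus $\pi$ has the local form (F1), with fibers tangent to $E^c$. The fibers are connected because $\pi$ is surjective on fundamental groups. ∎

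## 7. Proof of Theorem C

We construct smooth base coordinates in which a straight line homotopy to $A$ preserves partial hyperbolicity.

**Step 1: adapted coordinates.** Choose constants with
$$\max\|Df|E^s\|<\nu_1<\nu,\qquad\lambda<\lambda_1<\min\mathbf m(Df|E^u).$$
Take $(\psi^0,\phi^0)\simeq\pi$ from Lemma 6.1. Let $\phi$ be the convex combination of the functions $a_u^{-k}\phi^0\circ f^k$, $0\le k<N$, with weights proportional to $(\mu/\lambda_1)^k$. Their differentials all have the same sign on $E^u$. Hence, for a constant $c>0$ and all $v\in E^u$,
$$|d\phi(v)|=c\sum_{k=0}^{N-1}\lambda_1^{-k}|d\phi^0(Df^kv)|.$$
For large $N$ and $v\neq0$, it follows that
$$|d\phi(Dfv)|-\lambda_1|d\phi(v)|=c\lambda_1\bigl(\lambda_1^{-N}|d\phi^0(Df^Nv)|-|d\phi^0(v)|\bigr)>0.$$
Using $f^{-1}$, we similarly obtain $\psi$ with $|d\psi(Dfv)|<\nu_1|d\psi(v)|$ for nonzero $v\in E^s$.

Define $P_n=(\psi_n,\phi_n)$ by (3), and set
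$$\alpha_n=(\mu/\lambda_1)^n\,d\phi_n,\qquad\beta_n=(\mu\nu_1)^n\,d\psi_n.$$
Then $|\alpha_n(v)|=\lambda_1^{-n}|d\phi(Df^nv)|$ and $|\beta_n(v)|=\nu_1^n|d\psi(Df^{-n}v)|$. Absolute partial hyperbolicity gives the following, uniformly on $M$, with $K$ independent of $n$.

- **(a)** $P_n\to\pi$.
- **(b)** The norms of $\alpha_n|E^{cs}$ and $\beta_n|E^{cu}$ tend to $0$. The norms of $\alpha_n|E^u$ and $\beta_n|E^s$ tend to $\infty$.
- **(c)** We have $f^*\alpha_n=b_n\alpha_n$ on $E^u$ and $f^*\beta_n=c_n\beta_n$ on $E^s$. The functions $b_n,c_n$ have the signs of $a_u,a_s$, and
$$\lambda_1<|b_n|<K,\qquad K^{-1}<|c_n|<\nu_1.$$

If $f$ is not smooth, replace each $P_n$ by a smooth map so $C^1$-close to it that (a)–(c) persist.

Introduce the norms
$$\|v\|_n=\max\bigl(|\beta_n(v^s)|,\ |v^c|,\ |\alpha_n(v^u)|\bigr).$$
Below, $O$ and $o$ refer to $n\to\infty$ and are uniform in all other variables. By (b),
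$$\|v\|_n=1\quad\Longrightarrow\quad |v|=O(1),\quad|v^s|+|v^u|=o(1). \tag{4}$$

**Step 2: the path.** By (b) and (T2), $P_n$ embeds each disc $D_q$ when $n$ is large. In particular, $P_n$ is a submersion.

Fix $0<r'<r$. By (F2) and compactness, $|\pi(\exp_qv)-\pi(q)|$ has a positive lower bound for $v\in\mathcal H_q$ with $|v|=r'$. By (a), the same holds for $P_n$, uniformly for large $n$. So the image under $P_n$ of the $r'$-disc contains a ball about $P_n(q)$ whose radius is independent of $q$ and of large $n$.

Since $AP_n-P_nf\to0$, for $0\le t\le1$ there is a unique point $f_t(p)\in D_{f(p)}$ with
$$P_n(f_tp)=(1-t)P_n(fp)+tAP_n(p). \tag{5}$$
Moreover, $d(f_tp,fp)=o(1)$. The definition is equivariant, so it descends to $M$. By the implicit function theorem, $f_t(p)$ is $C^1$ in $(t,p)$. We have $f_0=f$ and $P_nf_1=AP_n$.

**Step 3: the derivative.** Let $\|v\|_n=1$ and $w=Df_t(v)$. Differentiating (5) and using (b), (c) and (4) gives
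$$
\begin{aligned}
\alpha_n(w)&=\bigl((1-t)b_n+ta_u\bigr)\alpha_n(v^u)+o(1),\\
\beta_n(w)&=\bigl((1-t)c_n+ta_s\bigr)\beta_n(v^s)+o(1).
\end{aligned}\tag{6}
$$
Both expressions are bounded. By (b),
$$|w^s|+|w^u|=o(1+|w|). \tag{7}$$

Write $f_t(p)=\exp_{fp}\xi_t(p)$, where $\xi_t(p)\in\mathcal H_{fp}$ and $|\xi_t|=o(1)$. Differentiate this formula, splitting the derivative of $\xi_t$ into horizontal and vertical parts for a fixed connection on $\mathcal H$. We obtain
$$w=\mathcal T(Dfv)+h.$$
Here $h$ is tangent to $D_{fp}$. The linear map $\mathcal T:T_{fp}M\to T_{f_tp}M$ depends only on the value $\xi_t(p)$, and is $o(1)$-close to parallel transport in the original metric.

By (4), the vector $\mathcal T(Dfv)$ is bounded, and its stable and unstable components are $o(1)$. Uniform transversality of the discs and (7) give
$$|h|\le C(|h^s|+|h^u|)=o(1+|w|).$$
It follows that $|w|=O(1)$ and $|h|=o(1)$. Therefore
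$$w^c=(\mathcal TDfv^c)^c+o(1).$$
Since $|w|=O(1)$, (b) also allows us to replace the left sides of (6) by $\alpha_n(w^u)$ and $\beta_n(w^s)$.

Thus, in the norms $\|\cdot\|_n$, the derivative $Df_t$ is $o(1)$-close to a block diagonal map. By the sign condition in (c) and Proposition 3.1(c), its blocks satisfy the following bounds.

- The unstable block has modulus at least $\min(\lambda_1,\mu)>\lambda$.
- The stable block has modulus bounded away from zero and at most $\max(\nu_1,\mu^{-1})<\nu$.
- The center block has norm and conorm within $o(1)$ of those of $Df|E^c$.

Fix a large $n$. Each $f_t$ is then a local diffeomorphism homotopic to $f$, hence a diffeomorphism. Lemma 2.1 shows that it has rates $(\nu,\lambda)$.

**Step 4: the fibrations.** By Lemma 2.1, unstable vectors of $f_t$ satisfy $\|v\|_n=|\alpha_n(v^u)|$. By (b) and (4), $\alpha_n$ does not vanish on the unstable bundle of $f_t$. Likewise, $\beta_n$ does not vanish on its stable bundle. Lemma 6.1 shows that every $f_t$ is fibered over $A$.

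The bundle $\ker DP_n$ is $f_1$-invariant and lies in $\{\|v\|_n=|v^c|\}$. It is therefore the center bundle of $f_1$. Apply Step 2 of Section 4 to the smooth bundle $P_n$, with $G'$ now $C^1$-close to $G$. This joins $f_1$ to a smooth skew product over $A$ by an arbitrarily $C^1$-small path of maps covering $A$. Lemma 2.1 applies along this path as well.

Finally, as in Step 2, there is a unique point $H(p)\in D_p$ with $P_nH(p)=\pi(p)$. The map $H$ is continuous, and it is injective by (F2). By invariance of domain it is a homeomorphism of $M$, and it is the required leaf conjugacy. ∎

*Proof of the Corollary.* By [H2], the map $f$ is fibered over an automorphism of $\mathbb T^2$. By Theorem C we may assume that it is a smooth skew product.

Normalized arclength in a smooth metric satisfying (1) makes its fibration a principal circle bundle. The group $H_1(M)$ determines the Euler number up to sign. So some diffeomorphism of $M$, linear on the base and preserving normalized arclength on fibers, carries this bundle to the standard one. After composing with an automorphism, this diffeomorphism is homotopic to the identity. It is then isotopic to the identity by Waldhausen's theorem [W]. Conjugating along the isotopy, we may assume that the principal bundle is the standard one.

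Write $f=L\cdot\zeta$, where $L$ is an automorphism homotopic to $f$ and $\zeta:M\to S^1$. Every class in $H^1(M;\mathbb Z)$ comes from a character of $\mathbb T^2$, and such a character can be absorbed into $L$. We may therefore write $\zeta=e^{i\xi}$ with $\xi:M\to\mathbb R$.

In the metric satisfying (1), the fiber derivative of $L\cdot e^{it\xi}$ is a convex combination of the fiber derivative of $f$ and its average over the fiber. Its modulus lies in $(\nu,\lambda)$. By Step 3 of Section 4, these maps are absolutely partially hyperbolic for $0\le t\le1$. ∎

## 8. Proof of Theorem D

We place a fiber shear of arbitrarily large degree in a region where the strong directions are stretched very strongly. This region moves with the base point, which lets us create the stretching without changing the action on $\pi_1$. We then compose with a high power of a linear map to obtain invariant cones, in the spirit of [BGHP]. The power needed will be independent of the degree.

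Regard $G=S^3\subset\mathbb C^2$ as the group of unit quaternions, with identity $(1,0)$ and the round metric. Write points of $M=\mathbb T^2\times G\times G$ as $(x,y)=(x,y_1,y_2)$, with $y_1=(z,w)$. Let $e:\mathbb R/\mathbb Z\to S^1$ be the standard character.

Let
$$L=\begin{pmatrix}2&1\\1&1\end{pmatrix}$$
act on the torus factor. Its unit eigenvectors $e_s,e_u$ both have nonzero first coordinate. Write $\partial_s,\partial_u$ for the derivatives in these directions, and put
$$V=\{(x,y):|e(-x_1)z-1|\le\tfrac12\}.$$

**Step 1: the shear.** Choose a smooth function $\chi_1:\mathbb C\to[0,1]$ that equals $1$ on $|z-1|\le\frac14$ and $0$ on $|z-1|\ge\frac12$. Set
$$\zeta(z)=1-\chi_1(z)+\chi_1(z)(\tfrac78-z).$$
A zero of $\zeta$ in the closed unit disc must be real and lie in $[\frac78,1]$, where $\chi_1=1$. So the only such zero is $\frac78$.

Choose a smooth function $\chi_2\ge0$ that is supported in $|z-\frac78|\le\frac1{16}$ and equals $1$ near $\frac78$. For $m\ge1$, define
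$$\gamma_m(z,w)=\frac{\bigl(\zeta(z),\ \chi_2(z)(w/|w|)^m\bigr)}{\sqrt{|\zeta(z)|^2+\chi_2(z)^2}}.$$
This is a smooth map $G\to G$, because $\chi_2(z)$ vanishes near the circle $w=0$. The point $(0,1)$ has exactly $m$ preimages, all regular and positively oriented. Hence $\gamma_m$ has degree $m$.

Define the diffeomorphism
$$S(x,y_1,y_2)=\bigl(x,\ y_1,\ \gamma_m(e(-x_1)z,w)\cdot y_2\bigr).$$
It preserves $V$ and is the identity outside $V$. Varying $x$ does not change $w$. Consequently, *the $x$-derivatives of $S$ and $S^{-1}$ are bounded independently of $m$.*

Let $T=D_yS$ be the fiber derivative, and put $\tau=\max(\|T\|,\|T^{-1}\|)$. This function is at least $1$ everywhere and equals $1$ outside $V$. Choose $0<\delta<1/\max\tau$.

**Step 2: the stretching.** Where $z\neq0$, define $\theta\in\mathbb R/\mathbb Z$ by $e(\theta)=e(x_1)|z|/z$. On $V$ we have $|z|\ge\frac12$ and $\theta\in[-\frac1{12},\frac1{12}]$.

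Choose a smooth $\eta:\mathbb R/\mathbb Z\to\mathbb R$ with $\eta'\ge-1$ everywhere and $\eta'=-1$ on that interval. Choose a smooth $\chi_3:[0,1]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac12,1]$. For $\sigma=s,u$, put
$$\eta^\sigma=\frac{\chi_3(|z|)\,\eta(\theta)}{dx_1(e_\sigma)},\qquad Q^\sigma(x,y)=\bigl(x+(1-\delta)\eta^\sigma(x,y)e_\sigma,\ y\bigr).$$
The Jacobian $J^\sigma=1+(1-\delta)\partial_\sigma\eta^\sigma$ is at least $\delta$, and equals $\delta$ on $V$. Since $Q^\sigma$ is homotopic to the identity, it is a diffeomorphism. For a constant $C$ independent of $m$,
$$\|DQ^\sigma\|\le C,\qquad J^\sigma\tau\le C. \tag{8}$$
Also $J^\sigma\circ S=J^\sigma$, because $J^\sigma$ does not depend on $y_2$.

**Step 3: uniform cone estimates.** Set
$$K=Q^s\circ S\circ(Q^u)^{-1}.$$
Write a tangent vector as $(s,c,u)$, where $s,u$ are its components along $e_s,e_u$ and $c$ is tangent to $G\times G$. Suppose that $D_pK(s,c,u)=(s',c',u')$, and evaluate $T,\tau,J^s,J^u$ at $(Q^u)^{-1}(p)$. After enlarging $C$, still independently of $m$, differentiation gives
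$$
\begin{aligned}
|u-J^uu'|&\le C(|s|+|c|),&\qquad |c'-Tc|&\le C(|s|+|u'|),\\
|s'-J^ss|&\le C(|u'|+|c'|),& |c-T^{-1}c'|&\le C(|s|+|u'|).
\end{aligned}\tag{9}
$$

Suppose that $|s|+|c|\le|u|/(2C)$. The first inequality in (9) gives $J^u|u'|\ge|u|/2$. By (8),
$$|u'|\ge\frac{\tau|u|}{2C}\ge\tau(|s|+|c|)\ge|s|+|Tc|.$$
Then (9) gives $|c'|\le(1+2C)|u'|$ and $|s'|\le C(2|u'|+|c'|)$. So, for a constant $C_1$ independent of $m$,
$$|s|+|c|\le\frac{|u|}{2C}\quad\Longrightarrow\quad|u'|\ge\frac{|u|}{2C},\quad|s'|+|c'|\le C_1|u'|. \tag{10}$$
The estimates (8) and (9) are symmetric under inverting $K$ and exchanging the stable and unstable directions. Hence also
$$|u'|+|c'|\le\frac{|s'|}{2C}\quad\Longrightarrow\quad|s|\ge\frac{|s'|}{2C},\quad|u|+|c|\le C_1|s|. \tag{11}$$

**Step 4: the diffeomorphism.** Choose $N$ so that the expanding eigenvalue $\ell$ of $L^N$ exceeds $\max(2C,C_1)$. Put $A=L^{2N}$ and $\mu=\ell^2$. These choices do not depend on $m$, so we may now fix
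$$m>\mu^3.$$
Let $\iota$ exchange $y_1$ and $y_2$, and define
$$f=\iota\circ L^N\circ K\circ L^N.$$

By (10), $Df$ maps the cone $\mathcal C^u=\{|s|+|c|\le|u|\}$ strictly into itself. On this cone it multiplies $|u|$ by at least $\ell^2/(2C)>1$. By (11), the same holds for $Df^{-1}$, the cone $\mathcal C^s=\{|u|+|c|\le|s|\}$ and the coordinate $s$.

The cone criterion gives dominated splittings $E^{cs}\oplus E^u$ and $E^s\oplus E^{cu}$. The line bundle $E^u\subset\mathcal C^u$ is uniformly expanded, and the line bundle $E^s\subset\mathcal C^s$ is uniformly contracted. Moreover,
$$E^{cs}\cap\mathcal C^u=E^{cu}\cap\mathcal C^s=\{0\}.$$
Vectors outside $E^{cs}$ grow under forward iteration, so $E^s\subset E^{cs}$. Similarly $E^u\subset E^{cu}$. With $E^c=E^{cs}\cap E^{cu}$ and an adapted metric [Go], the map $f$ is pointwise partially hyperbolic.

Lemma 6.1, applied to the projection onto $\mathbb T^2$, shows that $f$ is fibered over $A$. A nonzero vector with $c=0$ lies in $\mathcal C^s\cup\mathcal C^u$, so it does not lie in $E^c$. Each center fiber is therefore a connected covering of $G\times G$, and hence is diffeomorphic to $S^3\times S^3$.

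The maps $Q^s$ and $Q^u$ are homotopic to the identity. Thus $f$ acts on $H_3(M)=\mathbb Z^2$ by
$$\begin{pmatrix}m&1\\1&0\end{pmatrix}.$$
The leading eigenvalue $\rho$ of this matrix satisfies
$$\rho>m>\mu^3. \tag{12}$$

**Step 5: the obstruction.** Let $g$ be as in the theorem, fibered over $A':B'\to B'$. The group $\pi_1M'=\mathbb Z^2$ surjects onto $\pi_1B'$, and $B'$ is an infranilmanifold of dimension at least two. Hence $B'=\mathbb T^2$, and the surjection is an isomorphism. The expanding eigenvalue of $A'$ is therefore $\mu^k$, and the stable and unstable bundles of $g$ are lines.

The universal cover of $M'$ fibers over $\mathbb R^2$. So each center fiber $F'_x$ is homotopy equivalent to this cover, and thus to $S^3\times S^3$. It also follows that restriction $H^3(M';\mathbb R)\to H^3(F'_x;\mathbb R)$ is an isomorphism.

Choose closed $3$-forms $\Omega,\Omega'$ on $M'$ such that
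$$g^*[\Omega]=\rho^k[\Omega],\qquad\Bigl|\int_{F'_x}\Omega\wedge\Omega'\Bigr|=1.$$
The second condition is independent of $x$. The fibers have bounded volume, so for all $x$ and all $n\ge0$,
$$\rho^{kn}=\Bigl|\int_{F'_x}(g^n)^*\Omega\wedge\Omega'\Bigr|\le C'\sup_{q\in F'_x}\|Dg^n|E^c_q\|^3. \tag{13}$$

If $g$ were absolutely partially hyperbolic with rates $(\nu,\lambda)$, then (13) and Proposition 3.1(c) would give $\rho^{k/3}\le\lambda<\mu^k$. This contradicts (12).

Suppose instead that the center leaves of $g$ are the fibers of a $C^1$ submersion $\pi'$. The quotient map $\bar g$ is then $C^1$, and $D\pi'$ identifies $E^s\oplus E^u$ with the tangent spaces of the quotient. Hence $\|Dg^n|E^u_p\|$ is comparable to $\|D_{\pi'p}\bar g^n\|$, uniformly in $p$ and $n\geq0$. In particular, its values at any two points of one fiber are uniformly comparable. Pointwise domination and (13) now give, for every $x$ and every $p\in F'_x$,
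$$\|Dg^n|E^u_p\|\ge c\sup_{q\in F'_x}\|Dg^n|E^c_q\|\ge c'\rho^{kn/3}.$$
Since $E^u$ is a line bundle, Proposition 3.1(b) yields $\rho^{k/3}\le\mu^k$. This again contradicts (12). ∎
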